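# A coherent stochastic state selection method for quantum spin systems with a sign problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the constrained stochastic state selection (SSS) method of Munehisa and Munehisa by a selection rule that favours basis states whose independently estimated coefficients interfere constructively. Let $\rho\ge1$ measure the sign problem, and let $\beta<1$ be the convergence ratio of the power method. Existing unbiased methods have variance bounds growing as $\rho^{2m}$ in the power $m$. We prove a bound growing as $(\rho\beta)^m$, so exponential growth disappears when $\rho\beta\le1$. The fluctuations are also of second order in the error of the trial state, rather than first order.

With $\gamma=\ln\rho/\ln(1/\beta)$, the cost of finding the ground state energy to accuracy $\delta$ falls from $\delta^{-2(1+\gamma)}$ to $\delta^{-\max(2,1+\gamma)}$, up to logarithms. We also give matrices on which the variance of the constrained SSS method provably grows exponentially while ours does not. All results are analytical.

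## 1 Introduction

Projector Monte Carlo methods find the ground state of a Hamiltonian $H$ by sampling the powers of $Q=lI-H$. In a frustrated spin system the sampled terms have both signs, and the noise grows exponentially with the power. This growth limits transient estimates [1,2], and it limits walker methods with annihilation until the population becomes large enough [3,4].

The SSS method [5] makes the state sparse after each multiplication by $Q$, without changing its average. Munehisa and Munehisa [6] improved it by requiring every sample to preserve the overlap with a trial state. Their fluctuations vanish for an exact eigenstate and are of first order in the error of an approximate one. Exponential growth remained, and it forced them to stop at a small power.

Later work has refined the single selection step. There are optimal unbiased selection rules [7,8], and Wang and Li [9] found the sharp covariance bound under linear constraints. For a product of general signed matrices, the best dimension-free guarantee known to us in terms of absolute matrix elements is that of Stahlke [10]. Its cost is the *square* of the product of the norms of the absolute-value matrices. Deterministic truncation works for arbitrary signs when the ground state is compressible [11,12], which we do not assume.

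In this paper we propose the *coherent SSS method*, which removes that square. Let $\lambda$ be the dominant eigenvalue of $Q$. Suppose that the other eigenvalues have modulus at most $\beta\lambda$ and that the absolute row sums are at most $\rho\lambda$. Put

$$\gamma=\frac{\ln\rho}{\ln(1/\beta)},\qquad \Gamma=\frac{\rho}{\beta}.$$

Let $M$ be the number of basis states on which the stored trial state or its product with $Q$ is nonzero. The table gives the number of rows of $Q$ that suffice for relative accuracy $\delta$ in $\lambda$. It omits logarithms, constants and the preparation of the trial state. Both columns are valid bounds, and the second is smaller when the budget exceeds $M$.

| | paths only | using stored selected states |
|---|---|---|
| earlier variance bounds (section 2.1) | $\delta^{-2(1+\gamma)}$ | $\sqrt M\,\delta^{-(1+\gamma)}$ |
| this paper (Theorem 3) | $\delta^{-\max(2,\,1+\gamma)}$ | $\sqrt M\,\delta^{-\max(1,\,(1+\gamma)/2)}$ |

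Several ingredients are borrowed.

- Averaging parts of a path separately is the idea of multilevel methods [13,14]. Bidirectional path sampling has also been applied to quantum circuits [15].
- Estimating an inner product by a ratio of amplitudes follows [16,17].
- Rejection sampling from a superposition appears in [18], and a related step-by-step sampler in [19].
- Independent replicas [20] and stochastic second-order corrections [21] are standard in quantum chemistry.

What is new, to our knowledge, is the repeated doubling of section 2.3 and the bounds that follow from it.

Section 2 describes the method. Section 3 treats expectation values in an approximate eigenstate, and section 4 treats the energy. Section 5 contains the comparison with the constrained method and the triangular antiferromagnet. Section 6 is a summary. Two proofs are placed in appendices.

## 2 Method

Let $Q$ be a real symmetric $N\times N$ matrix. We assume that $Q\psi=\lambda\psi$ with $\lambda>0$ and $\|\psi\|=1$, and that all other eigenvalues have modulus at most $\beta\lambda$, where $0<\beta<1$. We allow guiding weights $g_j\ge1$ and assume

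$$\sum_j|Q_{ij}|\,g_j\le\rho\lambda\,g_i\qquad\text{for all }i. \tag{1}$$

The choice $g_j=1$ is always available. Necessarily $\rho\ge1$.

We use units in which $\lambda=1$. The sampling rules need only the known product $\rho\lambda$; the value of $\lambda$ itself affects only sample sizes.

Cost means the number of rows of $Q$ generated. For a spin system each row takes time polynomial in the number of sites. The symbol $O(\cdot)$ hides an absolute constant times a fixed power of $\Gamma$. We write $\|x\|$ for the Euclidean norm and $\|x\|_g=\sum_jg_j|x_j|$.

### 2.1 The SSS method

Given $x_\ell=\sum_j|j\rangle c_j$, the SSS method multiplies each nonzero $c_j$ by an independent variable $\eta_j$. This variable equals $1/p_j$ with probability $p_j=\min(1,|c_j|/\epsilon_\ell)$ and is zero otherwise. Calling the result $\tilde x_\ell$, one sets $x_{\ell+1}=Q\tilde x_\ell$. In the constrained version [6], one $\eta_J$ is instead determined by requiring the overlap with the trial state to be unchanged.

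We use independent variables with the threshold $\epsilon_\ell=\rho^\ell\|x_0\|_g/B$. The following bound is of the type known for randomized iteration [7,8].

**Lemma 1.** *Each selection keeps at most $B$ states on average, and $\mathbb E x_t=Q^tx_0$. The covariance matrix $C$ of $x_t$ satisfies*

$$\|C\|\le e_t^2,\qquad \operatorname{tr}C\le Be_t^2,\qquad e_t^2=\frac{t\rho^{2t}\|x_0\|_g^2}{B^2}. \tag{2}$$

*Proof.* A selection preserves $\mathbb E\|x\|_g$, and (1) gives $\|Qx\|_g\le\rho\|x\|_g$. Hence $\mathbb E\|x_\ell\|_1\le B\epsilon_\ell$, which bounds the number of states kept.

Given the past, $\tilde x_\ell-x_\ell$ has mean zero and diagonal covariance with entries at most $\min(\epsilon_\ell^2,\epsilon_\ell|c_j|)$. Its averaged covariance therefore has norm at most $\epsilon_\ell^2$ and trace at most $B\epsilon_\ell^2$. These errors are uncorrelated for different $\ell$, and they are propagated by powers of $Q$, whose norm is one. Summing over $\ell<t$ gives (2). ∎

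For a unit trial state with $\|x_0\|_g^2\le M$, the estimate $\langle x_0|x_m\rangle$ thus has variance at most $m\rho^{2m}M/B^2$. Sampling $B$ independent paths gives variance of order $\rho^{2m}/B$ [10]. Balancing these against the bias $\beta^m\sim\delta$ of the power method gives the first row of the table.

### 2.2 Basic idea

Suppose that a coefficient is known only as the mean of a noisy variable $U$. Path sampling selects the corresponding state with probability proportional to $U^2$. When the sign problem is severe, this probability reflects the noise much more than the coefficient.

Draw an independent copy $U'$, and keep the state with probability

$$A(U,U')=\frac{(U+U')^2}{2(U^2+U'^2)}\le1,\qquad A(0,0)=0.$$

Put $\bar U=(U+U')/2$. Since $A$ and $\bar U$ are symmetric in $U$ and $U'$, we may replace $U^2$ by $(U^2+U'^2)/2$ under the expectation. For every function $f$ this gives

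$$\mathbb E\big[U^2A(U,U')f(\bar U)\big]=\mathbb E\big[\bar U^2f(\bar U)\big]. \tag{3}$$

The survivors are therefore distributed exactly as if they had been selected with the better estimate $\bar U$.

We repeat this step. Each repetition doubles the work per state. While noise dominates, it also discards about half of the states, so every repetition has about the same expected cost.

### 2.3 The coherent SSS method

For $Q_{ij}\neq0$ define

$$P_{ij}=\frac{|Q_{ij}|g_j}{\rho g_i},\qquad \omega_{ij}=\rho\,\operatorname{sgn}(Q_{ij})\frac{g_i}{g_j}.$$

By (1), $P$ is the transition matrix of a Markov chain, which is killed with the remaining probability. We have

$$P_{ij}\omega_{ij}=Q_{ij},\qquad P_{ij}\omega_{ij}^2=\rho^2P_{ji}. \tag{4}$$

Fix a vector $y\ne0$ and a length $t$. The *value* of a path $i_0,\dots,i_t$ is

$$\omega_{i_0i_1}\cdots\omega_{i_{t-1}i_t}\,y_{i_t}.$$

Let $X_c$ be the value of a random path started at $c$, with $X_c=0$ if the path is killed. By (4), $\mathbb EX_c=u_c$, where $u=Q^ty$.

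Define $X'_c$ and $v=Q^{t'}y'$ in the same way from a second vector $y'$ and a length $t'$. Put

$$Z=\rho^{2t}\|y\|^2,\qquad Z'=\rho^{2t'}\|y'\|^2,\qquad K=2^n.$$

One *trial* consists of three steps.

1. Draw $i$ with probability $y_i^2/\|y\|^2$ and run the chain for $t$ steps. If it is killed, return $W=0$. Otherwise let $c$ be its endpoint and $\xi$ the value of the reversed path.
2. For $h=0,\dots,n-1$, let $\xi'$ be the mean of $2^h$ fresh copies of $X_c$. With probability $A(\xi,\xi')$ replace $\xi$ by $(\xi+\xi')/2$. Otherwise return $W=0$.
3. The selected state is $|c\rangle Z/\xi$. Let $V$ be the mean of $K$ fresh copies of $X'_c$, and return $W=ZV/\xi$.

A trial stores only running sums.

**Theorem 1.** *A trial satisfies*

$$\mathbb EW=\langle y'|Q^{t+t'}|y\rangle,\qquad \mathbb EW^2\le Z\Big(\|v\|^2+\frac{Z'}{K}\Big).$$

*Its expected number of paths is at most $n+2+2K\|u\|^2/Z$.*

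*Proof.* Let $U_{c,h}$ be the mean of $2^h$ independent copies of $X_c$. We claim that after $h$ rounds of step 2,

$$\Pr(\text{alive at }c\text{ with value }\xi)=\frac{\xi^2}{Z}\Pr(U_{c,h}=\xi). \tag{5}$$

Consider a path from $c$ to $i$. By (4), its probability times its squared value equals $\rho^{2t}y_i^2$ times the probability of the reversed path. This proves (5) for $h=0$. Identity (3) carries (5) from $h$ to $h+1$.

Summing (5) at $h=0$ gives $\sum_c\mathbb EX_c^2\le Z$. In the same way, $\sum_c\mathbb EX_c'^2\le Z'$. The probability of being alive after $h$ rounds is therefore

$$\frac1Z\sum_c\mathbb EU_{c,h}^2\le\frac{\|u\|^2}{Z}+2^{-h}.$$

The next round uses $2^h$ paths, and step 3 uses $K$ paths. Adding these expected costs to the initial path gives the stated bound.

Finally, (5) with $h=n$ gives

$$\mathbb EW=\sum_c\mathbb EU_{c,n}\,v_c=\langle v|u\rangle .$$

Writing $V_c$ for the mean in step 3 at the state $c$, it also gives

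$$\mathbb EW^2=Z\sum_c\Pr(U_{c,n}\ne0)\,\mathbb EV_c^2\le Z\Big(\|v\|^2+\frac{Z'}K\Big).\qquad ∎$$

For unit vectors and even $m$, take $t=t'=m/2$ and $\rho^m\le K<2\rho^m$. Then $\mathbb EW^2\le2\rho^m$, and a trial uses at most $m\log_2\rho+7$ paths on average. Ordinary path sampling is the case $t=m$, $t'=0$, $K=1$, for which the bound is of order $\rho^{2m}$.

The proof applies unchanged to a product of different symmetric factors. In that setting the exponent is optimal for vectors accessed by evaluation and sampling. To see this, let $N$ be a power of $2^m$. The normalized $N\times N$ Hadamard matrix is then a product of $m$ symmetric orthogonal factors, each with $\rho=N^{1/(2m)}$. Estimating its matrix element between two normalized sign vectors, to a small constant accuracy, needs $\Omega(\sqrt N/\log N)$ randomized queries [22]. Here $\sqrt N=\rho^m$.

## 3 Study with an approximate eigenstate

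Let the normalized trial state be

$$\psi_A=w\psi+s_A\zeta,\qquad \zeta\perp\psi,\quad\|\zeta\|=1,\quad|s_A|\le s.$$

Given an estimate $z>0$ of $\lambda$, define the residual $r=(Q-z)\psi_A$. Summing a geometric series gives

$$F\equiv z^{-m}\langle\psi_A|Q^m(Q-z)|\psi_A\rangle=\langle\psi_A|r\rangle+\sum_{j=0}^{m-1}z^{-j-1}\langle r|Q^j|r\rangle . \tag{6}$$

The equation $F=0$ sets $z$ equal to the ratio of successive moments used in [6].

The first term on the right of (6) is computed exactly, so all the noise lies in terms quadratic in $r$. The constraint of [6] removes the contribution of the exact eigenstate from one side of the expectation value. Identity (6) removes it from both sides.

To estimate $\langle r|Q^j|r\rangle$, we apply the SSS method to two independent copies of $r$, for as long as their noise stays comparable to their size. We then bridge the remaining power with coherent trials.

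**Theorem 2.** *Let $r$ be a stored vector and let $M\ge1$. Suppose that*

$$\|Q^tr\|\le\sigma\beta^t\quad(0\le t<m),\qquad \|r\|_g\le\sigma\sqrt M. \tag{7}$$

*Let $B\ge\beta^{-m}$ and $B_*=\max(B,B^2/M)$. For each $j<m$ there is an unbiased estimator of $\langle r|Q^j|r\rangle$ with expected cost $O(m^3B)$ and variance*

$$O(m^2)\,\frac{\sigma^4(\rho\beta)^j}{B_*}. \tag{8}$$

Appendix A gives the estimator and the proof. We show next that (7) holds with $\sigma=19s$ once $z$ is sufficiently accurate. The standard deviation is then proportional to $s^2$.

## 4 Study of the ground state energy

Suppose that $\psi_A$ and $Q\psi_A$ are stored. Let $\Omega$ be the union of their supports, and put

$$M=\sum_{j\in\Omega}g_j^2,\qquad p=\max(2,1+\gamma).$$

For $g_j=1$, $M$ is the number of states in $\Omega$.

**Theorem 3.** *Let $s\le1/4$ and $0<\delta\le2s^2$. Let $m$ be the smallest integer with $64s^2\beta^m\le\delta$, and suppose that $m\delta\le1/32$. From any $z$ with $|z-1|\le\delta$, one can compute $z'$ such that $|z'-1|\le\delta/2$ with probability at least $15/16$. The expected cost is*

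$$O(m^7)\,\min\left\{\Big(\frac{64s^2}{\beta\delta}\Big)^{p},\ \sqrt M\Big(\frac{64s^2}{\beta\delta}\Big)^{p/2}\right\}. \tag{9}$$

*Proof.* Set $z'=z+\hat F$. Here $\hat F$ is the right side of (6), with each moment estimated independently by Theorem 2.

We first check (7). Minimality of $m$ gives $\delta<64s^2\beta^{m-1}\le16s\beta^t$ for $t<m$. Hence

$$\|Q^tr\|\le\delta+3s\beta^t\le19s\beta^t .$$

Also $\|r\|_g\le\sqrt M\|r\|$ by the Cauchy–Schwarz inequality. Thus (7) holds with $\sigma=19s$.

Next we bound the systematic error. Since $m\delta\le1/32$, we have $|z^{-i}-1|<0.04$ for $0\le i\le m$. From the definition of $F$,

$$z+F-1=(z-1)(1-w^2z^{-m})+s_A^2z^{-m}\langle\zeta|Q^m(Q-z)|\zeta\rangle .$$

The first term has modulus at most $(1/16+0.04)\delta$. The second has modulus at most $1.04(2+\delta)s^2\beta^m<0.04\delta$. Therefore $|z+F-1|\le\delta/4$.

For the statistical error, (8) gives

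$$\operatorname{Var}\hat F=O(m^3)\,\frac{s^4\max\{1,(\rho\beta)^m\}}{B_*}.$$

We have $\delta^2\ge s^4\beta^{2m}$ and $\Gamma=\beta^{-(1+\gamma)}$. So the variance is at most $\delta^2/256$ provided that

$$B_*\ge L\equiv c_0m^3\beta^{-pm},$$

where $c_0\ge1$ is a suitable constant of size $O(1)$.

The choice $B=\min(L,\sqrt{ML})$ achieves this. It also satisfies $B\ge\sqrt L\ge\beta^{-m}$, as Theorem 2 requires. Chebyshev's inequality then gives $|\hat F-F|\le\delta/4$ with probability at least $15/16$.

The $m$ moments cost $O(m^4B)$ in total. Since $\beta^{-m}<64s^2/(\beta\delta)$, this proves (9). ∎

The sample sizes in this proof involve at most the power $m+1$ of $\lambda$. Using $z$ in its place changes them only by a bounded factor.

To reach a prescribed accuracy, we halve $\delta$ repeatedly. The condition $m\delta\le1/32$ holds for all $\delta$ below some $\delta_0$ that depends only on $s$ and $\beta$. The variational estimate has error at most $2s^2$. If this exceeds $\delta_0$, an ordinary ratio of moments supplies a starting value, at a cost independent of the final accuracy.

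In each round we abort any run that exceeds sixteen times its bound on the expected cost. A run then succeeds with probability at least $7/8$. If there are $T$ rounds, taking the median of $O(\log(2T))$ runs in each gives overall success probability $0.99$. This proves the second row of the table.

The parameter $\gamma$ has a simple physical meaning. Suppose that $Q$ has a nonnegative diagonal and that its absolute-value matrix is irreducible. Taking $g$ to be the positive eigenvector of that matrix gives $\rho\lambda=l-E_b$. Here $E_b$ is the ground state energy after every off-diagonal element $H_{ij}$ is replaced by $-|H_{ij}|$. If $E_0<E_1$ are the two lowest energies of $H$, then

$$\gamma\to\frac{E_0-E_b}{E_1-E_0}\qquad(l\to\infty).$$

With this guide, the ordinary Monte Carlo rate $\delta^{-2}$ is recovered whenever the sign gap $E_0-E_b$ is smaller than the excitation gap. Using stored selected states, it is recovered when the sign gap is less than three times the excitation gap. The earlier bounds reach this rate only for $\gamma=0$ and $\gamma\le1$, respectively.

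## 5 Application to systems with a sign problem

### 5.1 Comparison with the constrained SSS method

So far we have compared upper bounds. We now show that the exponential growth in the earlier method really occurs, and that its constraints cannot remove it.

By a *forward selection* we mean any scheme of the form

$$x_0=\psi_A,\qquad \tilde x_t(j)=\eta_jx_t(j),\qquad x_{t+1}=Q\tilde x_t,\qquad Y=\langle\psi_A|x_m\rangle .$$

Each $\eta_j$ has conditional mean one. Their joint law may depend arbitrarily on the states generated so far, but on $Q$ only through those states. This allows any number of constraints built from $\psi_A$ and the iterates. Each selection keeps at most $B$ states on average.

We will use the uniform trial state. If the first selection keeps $k_0$ states, we require

$$\mathbb E\big[k_0\|\tilde x_0\|_1\big]=O(\sqrt N)\qquad(N\to\infty,\ B\text{ fixed}). \tag{10}$$

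The SSS method and its constrained version both satisfy (10). For them, $k_0$ is within one of a binomial variable with mean at most $B$, and $\|\tilde x_0\|_1=O(k_0+1)\sqrt N$.

**Theorem 4.** *Fix $m\ge1$, $B$, $0<s_0\le1/20$ and a forward selection satisfying (10). For all sufficiently large even $N$, there is a matrix $Q$ with at most $401$ nonzero entries per row such that:*

- *the assumptions of section 2 hold with $g_j=1$, $\beta=0.35$ and $\rho=2.16$;*
- *the uniform trial state has $|s_A|\le1.5s_0$;*
- *the forward estimate satisfies*

$$\operatorname{Var}\big(Y/\lambda^m\big)\ge\frac{s_0^2\,3.5^m}{8B}.$$

The proof is in Appendix B.

On these matrices $\rho\beta<0.76$. Our variance bound (8) therefore decays exponentially in $j$ and is proportional to $s_0^4$. Theorem 3 holds with $p=2$. The variance of the constrained method grows exponentially and is at least of order $s_0^2$.

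### 5.2 The triangular antiferromagnet

Consider the model studied in [6],

$$H=\sum_{(i,j)}\vec S_i\cdot\vec S_j ,$$

with spin $1/2$ on a periodic triangular lattice of $N_s$ sites.

A configuration with $a$ antiparallel bonds has diagonal element $l-3N_s/4+a/2$ in $Q$. It has $a$ off-diagonal elements, each equal to $-1/2$. Every triangle contains at most two antiparallel bonds, so $a\le2N_s$. For $l\ge0$, condition (1) therefore holds with

$$g_j=1,\qquad \rho\lambda=l+\tfrac54N_s .$$

Theorems 2 and 3 then apply in any $S_z$ sector whose lowest level is nondegenerate and dominant in $Q$.

For $N_s=48$, $S_z=0$ and $l=5$, the variational energy $-26.411$ reported in [6] gives $\lambda>31.41$. Hence $\rho<2.07$. The bound on the growth of the variance per power falls from $\rho^2<4.29$ to $\rho\beta<2.07$. For any better guide $g$, the growth rate in the bound is again reduced by more than half.

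## 6 Summary and discussions

We have introduced a selection rule based on the interference of independent partial sums over paths. Combined with the SSS method and identity (6), it replaces the factor $\rho^{2m}$ in the variance bound by $(\rho\beta)^m$. It also makes the fluctuations quadratic in the error of the trial state. The cost exponent for the energy is halved, down to the value it has without a sign problem. We add four comments.

First, the gain is not due to replicas alone. Two SSS copies without coherent trials leave a term of order $\sigma^4M^2\rho^{2j}/B^3$ in the variance bound, by (2) and (11) below. That term leads to the exponent $\frac23(1+\gamma)$, compared with $\frac12(1+\gamma)$ here.

Second, we never used the form $Q=lI-H$ in proving Theorems 1–3. Any fixed polynomial in $H$ that satisfies the assumptions of section 2 may be used, including a Chebyshev filter. The improvement applies in addition to whatever the filter gains.

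Third, the sign problem is reduced but not solved. For an extensive frustrated system one expects $\gamma$ to grow with the volume. When the ground state is strongly compressible, truncation [11,12] may be preferable.

Finally, we report no simulations and claim no new value for the 48-site energies. Annihilation can make the actual variance of the SSS method smaller than its bound. The practical gain on a particular lattice remains to be measured.

## Appendix A

Here we prove Theorem 2. Let $y,y'$ be independent, with means $\bar y,\bar y'$ and covariances $C,C'$. For a symmetric matrix $G$,

$$\operatorname{Var}\langle y'|G|y\rangle=\langle G\bar y'|C|G\bar y'\rangle+\langle G\bar y|C'|G\bar y\rangle+\operatorname{tr}(GCGC'). \tag{11}$$

For an SSS run started at $r$, equations (2) and (7) give

$$e_t^2\le\frac{m\sigma^2\rho^{2t}M}{B^2},\qquad Be_t^2\le m\sigma^2\beta^{2t}\quad\text{if }t=0\text{ or }\Gamma^{2t}\le B/M. \tag{12}$$

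**Case 1: $\Gamma^{j+1}\le B/M$.** Let $y$ and $y'$ be independent SSS runs from $r$, of lengths $t=\lfloor j/2\rfloor$ and $t'=\lceil j/2\rceil$. Return $\langle y'|y\rangle$. This is unbiased and costs $O(mB)$. By (7), (11) and (12), its variance is at most

$$e_{t'}^2\big(2\sigma^2\beta^{2t}+Be_{t'}^2\big)\le3m^2\sigma^4\beta^{2t}\rho^{2t'}\frac M{B^2}.$$

Here $\beta^{2t}\rho^{2t'}\le\Gamma(\rho\beta)^j$ and $B_*=B^2/M$, so (8) follows.

**Case 2: $\Gamma^{j+1}>B/M$.** Let $a$ be the largest integer with $\Gamma^{2a}\le B/M$, or $a=0$ if $B<M$. Then $2a\le j$. Put

$$k=j-2a,\qquad t=\lfloor k/2\rfloor,\qquad t'=\lceil k/2\rceil,\qquad\tau=\sigma\beta^a.$$

Let $y,y'$ be independent SSS runs from $r$, both of length $a$. Let $K=2^n$ satisfy $\Gamma^{2t}\le K<2\Gamma^{2t}$. Perform a Poisson number of coherent trials with mean $\nu=B\|y\|^2/\tau^2$, and return the sum of their outputs divided by $\nu$. If $y$ or $y'$ vanishes, return zero.

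By Theorem 1, the conditional mean is $\langle y'|Q^k|y\rangle$. The estimator is therefore unbiased.

*Noise from the SSS runs.* By (12), their common covariance satisfies $\|C\|\le m\tau^2/B$ and $\operatorname{tr}C\le m\tau^2$. Separating the eigenvector $\psi$ from the others gives, for $h\ge0$,

$$\operatorname{tr}(Q^hCQ^h)\le\|C\|+\beta^{2h}\operatorname{tr}C\le m\tau^2\big(B^{-1}+\beta^{2h}\big). \tag{13}$$

For $h\le t'$ we have $2h\le m$, and hence $B^{-1}\le\beta^{2h}$. Together with (7), this gives

$$\mathbb E\|Q^hy\|^2=\mathbb E\|Q^hy'\|^2\le3m\tau^2\beta^{2h}\qquad(0\le h\le t'). \tag{14}$$

By (7), (11) and (13), the variance of the conditional mean is at most

$$\frac{\tau^4}{B}\Big[2m\beta^{2k}+m^2\big(B^{-1}+\beta^{2k}\big)\Big]\le\frac{4m^2\tau^4(\rho\beta)^k}{B}.$$

The last step uses $B^{-1}\le\beta^m\le(\rho\beta)^k$.

*Noise from the trials.* The conditional variance of the Poisson estimator is $\mathbb E[W^2\mid y,y']/\nu$. By Theorem 1 it is at most

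$$\frac{\tau^2\rho^{2t}}{B}\Big(\|Q^{t'}y'\|^2+\frac{\rho^{2t'}\|y'\|^2}{K}\Big).$$

Since $\rho^{2t'}/K\le\rho^2\beta^{2t}$, equation (14) bounds its average by

$$\frac{6m\rho^2\tau^4(\rho\beta)^{2t}}{B}=O(m)\,\frac{\tau^4(\rho\beta)^k}{B}.$$

*Total variance.* We have $\tau^4(\rho\beta)^k=\sigma^4(\rho\beta)^j\Gamma^{-2a}$. The choice of $a$ gives $\Gamma^{-2a}\le\min(1,\Gamma^2M/B)$. Adding the two contributions proves (8).

*Cost.* By Theorem 1 and (14), the expected number of paths is at most

$$(n+2)\,\mathbb E\nu+\frac{2KB\,\mathbb E\|Q^ty\|^2}{\tau^2\rho^{2t}}\le3mB(n+2)+12mB .$$

Here $n\le1+m\log_2\Gamma$, and each path uses at most $m$ rows. The SSS runs add $O(mB)$ rows. The total is $O(m^3B)$. ∎

## Appendix B

Here we prove Theorem 4. We do not normalize $\lambda$ in this appendix.

*The matrices.* Let $\Pi_1,\dots,\Pi_{400}$ be the adjacency matrices of independent uniform perfect matchings on $N$ vertices. Define

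$$S=\frac1{200}\Big(\sum_{i\le300}\Pi_i-\sum_{i>300}\Pi_i\Big),\qquad Q=S+s_0\operatorname{diag}(\theta),\qquad\theta\in\{\pm1\}^N .$$

The uniform unit vector satisfies $S\psi_A=\psi_A$.

Friedman's theorem [23] concerns a sum of $d\ge3$ such matchings. With probability tending to one, its norm on the complement of the uniform vector is at most $2\sqrt{d-1}+o(1)$. Applying it to both sums bounds the norm of $S$ on that complement by

$$\frac{2\sqrt{299}+2\sqrt{99}}{200}+o(1)<0.28 .$$

Exploring the matchings from a given vertex shows that its ball of radius $m$ is a tree with probability $1-O(1/N)$. We may therefore fix matchings for which the norm bound holds and all but $o(N)$ of these balls are trees.

For every $\theta$, Weyl's inequality gives $\lambda\in[0.95,1.05]$ and bounds all other eigenvalues by $0.33$ in modulus. The absolute row sums are at most $2.05$. Hence $\beta=0.35$ and $\rho=2.16$ are admissible. Since $\|(Q-1)\psi_A\|=s_0$, we also have $|s_A|\le s_0/0.67\le1.5s_0$.

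*Growth of the selected states.* Choose the vertex labels and the signs $\theta_j$ uniformly at random. Expectations below include these choices.

Call a state kept in the first selection *isolated* if its ball of radius $m$ is a tree and no other kept state lies within distance $2m$. Let $D_t$ be the set of vertices at distance exactly $t$ from an isolated state, and put

$$b_t=\mathbb E\sum_{j\in D_t}|\tilde x_t(j)| .$$

The first selection does not depend on $Q$. Given that selection, each kept state fails to be isolated with probability $o(1)+O(k_0/N)$. Unbiasedness gives $\mathbb E\|\tilde x_0\|_1\ge\sqrt N$. With (10), this yields $b_0\ge(1-o(1))\sqrt N$.

The vector $\tilde x_t$ is supported within distance $t$ of the first selection. For $1\le t<m$, a vertex of $D_t$ therefore receives amplitude only from its parent in $D_{t-1}$. Each parent has at least $399$ children, joined to it by entries $\pm1/200$. An unbiased selection cannot decrease an expected absolute value. Hence

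$$b_t\ge1.995\,b_{t-1}.$$

*The variance.* We have

$$Y=\langle Q\psi_A|\tilde x_{m-1}\rangle=N^{-1/2}\sum_j(1+s_0\theta_j)\,\tilde x_{m-1}(j).$$

The signs $\theta_j$ with $j\in D_{m-1}$ have not influenced $\tilde x_{m-1}$, because those rows have not yet been used. Conditioning on all other randomness, and then applying the Cauchy–Schwarz inequality, gives

$$\operatorname{Var}Y\ge\frac{s_0^2}{N}\,\mathbb E\sum_{j\in D_{m-1}}\tilde x_{m-1}(j)^2\ge\frac{s_0^2b_{m-1}^2}{NB}\ge(1-o(1))\frac{s_0^2\,1.995^{2m-2}}{B}.$$

This variance includes the variation of the exact mean $\langle\psi_A|Q^m|\psi_A\rangle$ between matrices. That mean does not depend on the labels. Flipping one sign changes it by $O(1/N)$, since the entries of $Q^h\psi_A$ are $O(N^{-1/2})$ for $h\le m$. Its variance is thus $O(1/N)$, by the Efron–Stein inequality.

By the law of total variance, for large $N$ some fixed choice of labels and signs has sampling variance at least $s_0^2\,1.99^{2m-2}/(2B)$. Dividing by $\lambda^{2m}\le1.05^{2m}$ proves the theorem. ∎
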